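\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Neural Network Identifiability from\\ a Prescribed Finite Set of Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Do the outputs of a deep network on a finite set of inputs, fixed in advance, determine its architecture and weights? Classical identifiability theorems use the map of the network on a continuum, and their finite-sample corollaries use generic inputs. A language model with a bounded context accepts only finitely many inputs. We prove that a generic transformer language model of any depth, with normalization, residual connections, multi-head softmax attention, rotary positions, and gated feed-forward layers, is determined up to the standard symmetries by its next-token probabilities on short prompts. The token embeddings are among the unknowns. For the dimensions of the Llama~3 models with up to 405 billion parameters, prompts of at most twelve tokens suffice. We also prove that a generic deep $\tanh$ network is determined by its values on any prescribed set of polynomially many points in general linear position. The proofs apply Ax's theorem in the space of weights, where it limits the number of inputs on which two networks can agree by accident.
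\end{abstract}

\section{Introduction}
The weights of a trained network are routinely inspected, compared, and protected as intellectual property, although training sees only its outputs on finitely many inputs. It is therefore natural to ask how much of the network such outputs determine. We first specify the two kinds of networks to be studied.

\begin{definition}[$\tanh$ network]
A \emph{$\tanh$ network} with layout $(D_0,\dots,D_L)$, $L\ge2$, consists of matrices $W^\ell\in\R^{D_\ell\times D_{\ell-1}}$ and vectors $b^\ell\in\R^{D_\ell}$. On the input $x\in\R^{D_0}$ it computes
\[
h^0(x)=x,\qquad \eta^\ell(x)=W^\ell h^{\ell-1}(x)+b^\ell,\qquad h^\ell(x)=\tanh\eta^\ell(x),
\]
and outputs $h^L(x)$. Its architecture is its layout.
\end{definition}

A \emph{prompt} is a nonempty word $w$ over a vocabulary of $N$ tokens. We write $|w|$ for its length, $w|j$ for its prefix of length $j$, and $w^-$ for its prefix of length $|w|-1$. Throughout, we fix an odd real polynomial $\varphi$ with $\varphi'>0$ and put $\rho(t)=t/(1+e^{-\varphi(t)})$. This covers SiLU and the usual $\tanh$ form of GELU.

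\begin{definition}[Transformer]\label{def:tr}
A \emph{transformer architecture} consists of a depth $L$, a number of heads $H$, a head dimension $d_0$, a feed-forward width $m$, and an invertible matrix $R\in\R^{d_0\times d_0}$. Put $d=Hd_0$. The weights are
\begin{itemize}
\item an embedding $e_a\in\R^d$ for each token $a$, and a matrix $U\in\R^{N\times d}$;
\item for each odd $\ell\le 2L$ and $h\le H$, matrices $Q_h,K_h,V_h\in\R^{d_0\times d}$ and $O_h\in\R^{d\times d_0}$;
\item for each even $\ell\le 2L$ and $k\le m$, vectors $g_k,u_k,c_k\in\R^d$.
\end{itemize}
The sublayer index $\ell\ge1$ is suppressed on the weights. Set $A_h(t)=Q_h^\top R^tK_h$ and $B_h=O_hV_h$. For a prompt $w$ of length $i$ ending in $a$, the \emph{states} are given by $x^0(w)=e_a$, by
\[
r^\ell(w)=\sqrt{1+|x^\ell(w)|^2},\qquad y^\ell(w)=x^\ell(w)/r^\ell(w),
\]
and, with $y_j=y^{\ell-1}(w|j)$ and the \emph{scores} $s_{hj}=y_i^\top A_h(i-j)y_j$, by
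\begin{equation}\label{eq:layer}
x^\ell(w)=x^{\ell-1}(w)+
\begin{cases}
\displaystyle\sum_{h=1}^H\frac{\sum_{j\le i}e^{s_{hj}}B_hy_j}{\sum_{j\le i}e^{s_{hj}}},&\ell\text{ odd},\\[4mm]
\displaystyle\sum_{k=1}^m c_k\,(u_k\cdot y_i)\,\rho(g_k\cdot y_i),&\ell\text{ even}.
\end{cases}
\end{equation}
The output is the next-token distribution $\operatorname{softmax}(Uy^{2L}(w))$. An architecture may also prescribe groups of heads that share $K_h$ and $V_h$. It may prescribe tied embeddings, in which case the $a$-th row of $U$ is the entrywise product of $e_a$ with a weight vector common to all tokens.
\end{definition}

\noindent This is the decoder used in \cite{Llama}. The normalization $x/\sqrt{\epsilon+|x|^2/d}$, $\epsilon>0$, takes the form above after rescaling the states, and learned gains are absorbed into the adjacent weights. Rotary position encoding with any angles is obtained by taking a rotation for $R$, and $R=I$ is allowed as well.

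In both cases the weights of an architecture range over a Euclidean space $\Theta$, whose dimension is the \emph{number of parameters}. We call a subset of $\Theta$ \emph{large} if it is open and its complement has Lebesgue measure zero. The isomorphism relation $\simeq$ in the next definition is made explicit in Section II.

\begin{definition}[Generic identifiability]\label{def:id}
A class of architectures is \emph{generically identifiable from} a set of inputs $\cS$ if the following hold.
\begin{enumerate}
\item[(i)] Every architecture in the class has a large set $\Theta_0\subset\Theta$ such that, if $\theta\in\Theta_0$ and an \emph{arbitrary} $\theta'\in\Theta$ have the same outputs on $\cS$, then $\theta\simeq\theta'$.
\item[(ii)] Any two architectures in the class have large sets $\Theta_0\subset\Theta$ and $\Theta_0'\subset\Theta'$ such that, if $\theta\in\Theta_0$ and $\theta'\in\Theta_0'$ have the same outputs on $\cS$, then $\theta\simeq\theta'$.
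\end{enumerate}
\end{definition}

Sussmann \cite{Sussmann} identified shallow $\tanh$ networks from their maps, and Fefferman \cite{Fefferman} identified generic deep ones. Vla\v{c}i\'c and B\"olcskei \cite{VB1} obtained minimal conditions on the networks for a dense family of sigmoidal nonlinearities, and then for $\tanh$ itself \cite{VB2}. These results for deep networks continue the map analytically in the input and study its singularities. As pointed out in \cite{VB2}, they do not address a finite training sample. Finitely many \emph{generic} inputs are enough, by an argument going back to Sontag \cite{Sontag}; see \cite{Grohs} for $\tanh$ networks and \cite{Probes} for attention. That argument excludes an unspecified null set of samples, and so says nothing about a given one.

For attention, identifiability was studied in \cite{Henry} for deep networks without softmax, in \cite{Tran} for one multi-head layer with rotary positions, and in \cite{Konda1} for stacks of softmax layers. The closest work is that of Konda \cite{Konda2}. As described in its introduction, it shows under suitable hypotheses that the function computed by a LLaMA-style decoder determines every sublayer up to one orthogonal change of frame, even against competitors of other widths. We therefore claim no priority for identifiability from the entire function, or for the list of symmetries. On the side of attacks, Carlini et al.\ \cite{Carlini} recover the last linear map of a language model from its outputs on finitely many prompts, up to a change of basis.

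The present paper asks whether a short, explicit list of inputs already determines everything. We know of no earlier theorem of this kind for transformers or $\tanh$ networks of arbitrary depth.

\section{Contributions}
Two examples show that the input set matters. A $\tanh$ network is never identifiable from points on a hyperplane, since the equation of the hyperplane can be added to any first-layer neuron. On prompts of length one, a transformer does not use $Q_h$ and $K_h$ at all. With untied embeddings, a small change of any other hidden weight can then generically be compensated by moving the $e_a$. The unknown embeddings thus give a competitor $Nd$ degrees of freedom with which to imitate a model.

We next list the changes of weights that no input can detect. Let $\bar U$ be obtained from $U$ by subtracting the average row from every row.

\begin{definition}[Isomorphism]
Two $\tanh$ networks are \emph{isomorphic} if they differ by renumbering hidden neurons and by reversing the signs of all weights and the bias attached to some hidden neurons. Two transformers are \emph{isomorphic} if they have the same $L,H,d,m$ and, after renumbering heads and neurons within sublayers, there is an orthogonal matrix $M$ with $e_a'=Me_a$ for all $a$, $\bar U'=\bar UM^\top$, and, in every sublayer and for all $t\ge0$,
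\[
A_h'(t)=MA_h(t)M^\top,\quad B_h'=MB_hM^\top,\quad g_k'=Mg_k,\quad c_k'u_k'^\top=Mc_ku_k^\top M^\top .
\]
\end{definition}

\noindent Isomorphic networks agree on every input. Our main result is the following converse.

\begin{theorem}[Uniqueness from short prompts]\label{thm:tr}
Let $q=\lfloor N/7\rfloor$, and let $p$ and $n\ge5$ satisfy
\begin{equation}\label{eq:n}
\binom{q+n-5}{n-4}>n^4p^2 .
\end{equation}
The class of transformer architectures with at most $p$ parameters, $d_0\ge8$, $m>d$, and $7d\le N$ is generically identifiable from the prompts of length at most $n$.
\end{theorem}

Every architecture obeying the three size conditions is covered for some $n$. If $p\le N^c$, then $n=\lfloor2c\rfloor+5$ suffices for large $N$. The three architectures of \cite{Llama} have $N\ge128000$, $d\le16384$, $d_0=128$, $m>d$, and $p<4.1\cdot10^{11}$. For $n=12$, the left side of \eqref{eq:n} exceeds $10^{29}$ and the right side is below $10^{28}$. For generic weights in these architectures, twelve tokens thus determine every embedding, head, and neuron. In particular, they determine the behavior of the model on prompts of every length.

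Call a finite set $\cS\subset\R^{D_0}$ \emph{$k$-spread} if there are a vector $\omega$ and $k$ disjoint intervals $I$ such that each slab $\{x\in\cS:\omega\cdot x\in I\}$ affinely spans $\R^{D_0}$.

\begin{theorem}[Uniqueness from prescribed samples]\label{thm:tanh}
The class of $\tanh$ layouts with given input and output dimensions and at most $p$ parameters is generically identifiable from every $4p^2$-spread set.
\end{theorem}

\noindent This applies to any $4p^2(D_0+1)$ points with no $D_0+1$ on a hyperplane, and to the grid $\{0,1\}^{D_0-1}\times\{1,\dots,8p^2\}$. For $D_0=1$, any $8p^2$ distinct numbers will do.

\begin{remark}
Both theorems concern exact outputs and generic weights. The exceptional sets are closed and null, but we do not describe them, so we cannot certify a particular trained model. We give no reconstruction algorithm and no stability estimate.
\end{remark}

We now outline the proofs. If a theorem fails, o-minimality yields an analytic family of non-isomorphic pairs $(\theta,\theta')$ that agree on $\cS$. We keep the inputs fixed and regard each exponential computed by either network as a function on this family. The argument then has three steps.

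\emph{Saturation.} By Ax's theorem \cite{Ax}, every unexpected algebraic relation among these exponentials uses up one of the at most $p$ degrees of freedom of $\theta'$. We collect all such relations in a base field whose size is polynomial in $p$ and $n$.

\emph{Propagation.} As there are many inputs, some of them produce exponentials in the second layer that are algebraically independent over the base. We show that this independence passes to all later layers. For transformers, the reason is that each normalization introduces a new square root.

\emph{Peeling.} On these inputs, equality of outputs is an identity of rational functions in independent variables. Unique factorization matches the heads and neurons from the last layer downward. The first layer needs its own argument.

Treating exponentials as independent variables is an algebraic counterpart of the input splitting in \cite{VB1}, which rests on Kronecker's theorem. Saturation adapts the predimension method of Hrushovski \cite{Hrushovski} and Zilber \cite{Zilber}.

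Section III sets up the analytic families. Section IV states the algebraic tools, whose proofs are in the Appendix. Section V treats saturation and propagation, and Section VI carries out the peeling.

\section{Coincidences and softmax sums}
\begin{definition}[Coincidence]
A \emph{coincidence} of two architectures on a finite input set $\cS$ is an open Euclidean ball $\cZ$ with real-analytic submersions $\theta:\cZ\to\Theta$ and $\theta':\cZ\to\Theta'$ such that $\theta(z)$ and $\theta'(z)$ have the same outputs on $\cS$, for all $z\in\cZ$.
\end{definition}

\begin{prop}\label{prop:red}
Suppose that every coincidence on $\cS$ of two architectures in a class has a point $z$ with $\theta(z)\simeq\theta'(z)$. Then the class is generically identifiable from $\cS$.
\end{prop}

\noindent The proof is in the Appendix. A related passage from generic to arbitrary competitors is made for ReLU networks in \cite{Grillo}.

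From now on we fix a coincidence of two architectures with at most $p$ parameters. Let $\cO$ be the ring of real-analytic functions on $\cZ$, and $\cM$ its field of fractions. All fields below are subfields of $\cM$ containing $\R$, and $\td$ denotes transcendence degree. A field \emph{contains} a vector if it contains its entries. Everything that either network computes on a fixed input has entries in $\cO$. Primes refer to the second network.

We use two observations repeatedly. First, $\theta(\cZ)$ is open, so an analytic identity among quantities of one network holds on $\cZ$ only if it holds for all weights. It can thus be refuted by specializing the weights, and ranks over $\cM$ equal generic ranks. Second, a sum of squares in $\cM$ vanishes only if every term does. Hence, for vectors $x_0,v_j$ over a field $\K$, with the $v_j$ not all zero,
\begin{equation}\label{eq:irr}
1+\Big|x_0+\sum_j\alpha_jv_j\Big|^2\quad\text{is irreducible in the polynomial ring }\K[\alpha].
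\end{equation}
Indeed, it has degree two and no $\K$-rational zero.

\begin{definition}[Softmax sum]
A \emph{softmax sum} is an expression
\begin{equation}\label{eq:sm}
x=x_0+\sum_\nu\sum_{j\in J_\nu}\alpha_{\nu j}v_{\nu j},\qquad
\alpha_{\nu j}=\frac{e^{\eta_{\nu j}}}{\Delta_\nu},\qquad \Delta_\nu=1+\sum_{j\in J_\nu}e^{\eta_{\nu j}} .
\end{equation}
Here $\nu$ runs over finitely many \emph{units}, the $J_\nu$ are nonempty finite sets of positive integers, the \emph{exponents} $\eta_{\nu j}$ lie in $\cO$, and the \emph{coefficients} $x_0$ and $v_{\nu j}\ne0$ are vectors over $\cM$. We put $\eta_{\nu0}=0$ and $v_{\nu0}=0$.
\end{definition}

Both cases of \eqref{eq:layer} have this form. For odd $\ell$, take $x_0=x^{\ell-1}(w)+\sum_hB_hy_i$ and
\[
\eta_{hj}=s_{hj}-s_{hi},\qquad v_{hj}=B_h(y_j-y_i),\qquad j<i.
\]
For even $\ell$, take $x_0=x^{\ell-1}(w)$, $\eta_k=\varphi(g_k\cdot y_i)$, and $v_k=c_k(u_k\cdot y_i)(g_k\cdot y_i)$. We call these $\eta$ the \emph{exponents of sublayer $\ell$ at $w$}. Let $X(w)$ be the $\Q$-span of the exponents of all sublayers at all prefixes of $w$, including $w$. For a $\tanh$ network and an input $w$, let $X(w)$ be the $\Q$-span of all $\eta_j^\ell(w)$.

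For transformers, we fix a token $\star$ and call a prompt \emph{marked} if $\star$ occurs in its first position and nowhere else. Two marked prompts are \emph{twins}, for a given architecture, if they have the same $x^1$ for all weights.

\begin{lemma}\label{lem:ind}
\begin{enumerate}
\item[(i)] Twins have the same length, last token, and token counts.
\item[(ii)] For marked prompts no two of which are twins, the vector functions $y^1(w)$ are linearly independent over $\R$.
\item[(iii)] Let $w$ be marked, $|w|=i\ge2$, and $\ell\ge2$. The vectors $v_{\nu j}$ of sublayer $\ell$ at $w$ are nonzero. Its exponents are $\Q$-independent modulo the span of $\R$ and all exponents of earlier sublayers. If $\ell$ is odd, the scores $s_{hj}$, $h\le H$, $j\le i$, are $\Q$-independent, and $B_hy_1,\dots,B_hy_i$ are distinct for each $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Setting all $O_h=0$ reveals the last token. Setting all $Q_h=0$ reveals the relative frequencies of the tokens, and that of $\star$ is $1/|w|$.

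(ii) Write $x^1(w)=e_a+Of(w)$, where $O=(O_1\cdots O_H)$ is a free square matrix and $f(w)\neq0$ does not depend on $O$. Consider the quadratic $1+|e_a+\lambda Of(w)|^2$ in $\lambda$. The ratio of its linear and constant coefficients, as a function of $O$, determines $e_af(w)^\top/(1+|e_a|^2)$. This function of the weights determines $a$ and $f(w)$. For generic weights, the quadratics of non-twins are therefore not proportional, so they have disjoint pairs of non-real roots. Replace $O$ by $\lambda O$ in a linear relation, and continue $\lambda$ towards a root belonging to $w$. Then $y^1(w)$ is unbounded, since $x^1(w)\cdot x^1(w)\to-1$, while the other terms stay bounded. Its coefficient must vanish.

(iii) By switching off the sublayers $2,\dots,\ell-1$, we see from (i) and (ii) that the functions $y_1,\dots,y_i$ are linearly independent over $\R$. They do not depend on the weights of sublayer $\ell$, which gives the assertions about $v_{\nu j}$ and $B_hy_j$. Suppose that $\sum n_{hj}s_{hj}=0$. As $Q_h$ is free, $\sum_jn_{hj}R^{i-j}K_hy_j=0$ for every $h$. As $K_h$ is free, $\sum_jn_{hj}(R^{i-j})_{bc}\,y_j=0$ for all matrix indices $b,c$. Hence all $n_{hj}$ vanish. The $\varphi(g_k\cdot y_i)$ are independent because the $g_k$ are free. Finally, setting the $Q_h$ or $g_k$ of sublayer $\ell$ to zero annihilates its exponents and leaves the earlier ones unchanged.
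\end{proof}

\section{Auxiliary results from algebra and Ax's theorem}
Ax's theorem \cite[Thm.~3]{Ax} states, in our setting, that if $\eta_1,\dots,\eta_k\in\cO$ are $\Q$-independent modulo $\R$, then $\td(\R(\eta,e^\eta)/\R)$ is at least $k$ plus the rank of the Jacobian of $\eta=(\eta_1,\dots,\eta_k)$. We need the following consequence.

\begin{lemma}\label{lem:ax}
If $\eta_1,\dots,\eta_k\in\cO$ are $\Q$-independent modulo $\R$, then $\td\big(\R(\theta,\eta,e^\eta)/\R(\theta)\big)\ge k$.
\end{lemma}

\begin{lemma}\label{lem:count}
Suppose that the entries of finitely many tuples are jointly algebraically independent over $\K$, and let $\td(\K'/\K)\le\tau$. After discarding at most $\tau$ tuples, the remaining entries are algebraically independent over $\K'$.
\end{lemma}

\begin{definition}[Spaces and steps]
A \emph{space} is a $\Q$-subspace $Y$ with $\R\subset Y\subset\cO$ such that $\dim Y:=\dim_\Q(Y/\R)$ is finite. Let $F(Y)$ consist of the elements of $\cM$ that are algebraic over $\R(\theta,\theta',Y,e^Y)$. An inclusion of spaces $Y\subset Y^+$ is a \emph{step} if $Y^+\subset F(Y)$. The \emph{field of the step} is $E=F(Y)(e^{Y^+})$. The step is \emph{free} if $\td(E/F(Y))=\dim Y^+-\dim Y$.
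\end{definition}

\noindent In a free step, elements of $Y^+$ that are $\Q$-independent modulo $Y$ have exponentials that are algebraically independent over $F(Y)$. Note that we do not take an algebraic closure in forming $E$.

\begin{lemma}[Matching]\label{lem:match}
Let $Y\subset Y^+$ be a free step. Suppose that two softmax sums with coefficients in $F(Y)$ and exponents in $Y^+$ are equal, and that the exponents of each are $\Q$-independent modulo $Y$. Then they have equally many units, and after renumbering these there are bijections $\sigma_\nu:J_\nu\cup\{0\}\to J_\nu'\cup\{0\}$ such that
\[
\eta'_{\nu\sigma_\nu(j)}-\eta_{\nu j}\quad\text{and}\quad v'_{\nu\sigma_\nu(j)}-v_{\nu j}
\]
do not depend on $j\in J_\nu\cup\{0\}$. In particular, if every unit has one exponent, then $(\eta_\nu',v_\nu')=\varepsilon_\nu(\eta_\nu,v_\nu)$ with $\varepsilon_\nu=\pm1$, and $x_0'=x_0+\sum_{\varepsilon_\nu=-1}v_\nu$.
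\end{lemma}

\begin{lemma}[Non-squares]\label{lem:sq}
Let $Y\subset Y^+$ be a free step with field $E$. Let $x$ be a softmax sum with exponents in $Y^+$ and coefficients in a field $\K\subset F(Y)$.
\begin{enumerate}
\item[(i)] If the $e^{\eta_{\nu j}}$ are algebraically independent over $\K$ and some exponent lies outside $Y$, then $1+|x|^2$ is not a square in $E$.
\item[(ii)] Suppose that every unit has one exponent, that the exponents are $\Q$-independent modulo $Y$, and that the $v_\nu$ span the ambient space even after any one is deleted. If $S\ne0$ is a symmetric matrix over $F(Y)$, then $1+x^\top Sx$ is not a square in $E$.
\end{enumerate}
\end{lemma}

\section{Saturation and fresh prompts}
The first proposition applies to both kinds of networks.

\begin{prop}[Saturation]\label{prop:sat}
Let $Y_0$ be obtained from $\R$ by finitely many steps, and suppose that $\dim_\Q(X(w)+X'(w))\le\kappa$ for all $w\in\cS$. There is a space $X_*\supset Y_0$ with $\dim X_*\le\dim Y_0+p\kappa$ such that, for every $w\in\cS$, every chain of steps that starts at $X_*$ and stays in $X_*+X(w)+X'(w)$ consists of free steps.
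\end{prop}
\begin{proof}
Put $\delta(Y)=\td(F(Y)/\R(\theta))-\dim Y$. Lemma \ref{lem:ax} gives $\delta(Y)\ge0$. A step never increases $\delta$, and preserves it exactly when it is free. Since $\theta'$ has at most $p$ entries, $\delta(Y_0)\le\delta(\R)\le p$. Start with $X_*=Y_0$. As long as there are $w$ and $Y$ with $X_*\subset Y\subset X_*+X(w)+X'(w)$ and $\delta(Y)<\delta(X_*)$, replace $X_*$ by $Y$. This happens at most $p$ times and adds at most $\kappa$ dimensions each time. At the end, $\delta$ is constant along every chain of the stated kind.
\end{proof}

In the rest of this section, the architectures and $\cS$ are those of Theorem \ref{thm:tr}, and all prompts have length at most $n$. Equality of outputs means $\bar Uy^{2L}(w)=\bar U'y'^{2L'}(w)$. The matrices $\bar U$ and $\bar U'$ are injective over $\cM$. The final states of the one-token prompts span $\cM^d$ and $\cM^{d'}$, as one sees by switching off all sublayers. Hence $d=d'$, and
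\begin{equation}\label{eq:M}
y'^{2L'}(w)=My^{2L}(w)\quad\text{for all }w,\qquad \bar U'M=\bar U,
\end{equation}
for an invertible matrix $M$ over $\R(\theta,\theta')$.

Write $y_a=e_a/\sqrt{1+|e_a|^2}$ for a token $a$. Let $Y_0$ be spanned by $\R$, by $X(\star)+X'(\star)$, and by the first-sublayer scores $y_a^\top A_h(t)y_b$, $0\le t<n$, of both transformers. It is obtained by steps, one sublayer at a time. There are at most $nN^2(H+H')\le np^2/32$ such scores, because $p\ge Nd$ and $d\ge8\max(H,H')$. As $p\ge3dL(m+H)$, we have $\dim_\Q X(w)\le n^2L(m+H)\le n^2p/24$, and likewise for $X'(w)$. Proposition \ref{prop:sat} thus gives a space $X_*$ with
\begin{equation}\label{eq:dim}
\dim X_*\le np^2/32+(p+1)n^2p/12\le n^2p^2/2 .
\end{equation}

The next lemma holds for either transformer.

\begin{lemma}[Propagation]\label{lem:prop}
Let $w$ be marked, $|w|\ge2$, and $\ell\ge2$. Let $Y\subset Y^+$ be a free step with field $E$. Suppose that $Y$ contains $X(w^-)$ and the exponents at $w$ of the sublayers before $\ell$. Suppose that the exponents of sublayer $\ell$ at $w$ lie in $Y^+$, but not all in $Y$. Then $r^\ell(w)\notin E$. If $\ell<2L$, the exponents of sublayer $\ell+1$ at $w$ are $\Q$-independent modulo $E$, hence modulo $Y^+$.
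\end{lemma}
\begin{proof}
Let $X$ be spanned by $\R$ and the exponents of the sublayers before $\ell$ at all prefixes of $w$. Let $\K\subset F(Y)$ be the algebraic closure of $\R(\theta,X,e^X)$ in $\cM$. It contains the coefficients and the exponents of $x^\ell(w)$. Each exponent is algebraic over $\theta$ and the exponentials of earlier sublayers, so $\td(\K/\R(\theta))\le\dim X$. By Lemmas \ref{lem:ind}(iii) and \ref{lem:ax}, the exponentials of sublayer $\ell$ at $w$ are algebraically independent over $\K$. Lemma \ref{lem:sq}(i) now gives $r=r^\ell(w)\notin E$, while $r^2\in E$.

The entries of $y^\ell(w)$ lie in $rE$, and $rE\cap E=0$. If $\ell+1$ is even, its exponents lie in $rE$, because $\varphi$ is odd. If it is odd, its scores satisfy $s_{hj}\in rE$ for $j<|w|$ and $s_{h|w|}\in E$. In both cases, Lemma \ref{lem:ind}(iii) shows that a nontrivial rational combination of the exponents has a nonzero component in $rE$.
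\end{proof}

To study the last position of a prompt, we must add the earlier positions of both transformers to the base. The next lemma shows that the second transformer then contributes nothing new.

\begin{lemma}\label{lem:span}
For every marked $w$, we have $X_*+X(w)=X_*+X'(w)$.
\end{lemma}
\begin{proof}
We use induction on $|w|$. The case $w=\star$ holds by the choice of $Y_0$. Let $|w|\ge2$ and $Y=X_*+X'(w)$. This space is obtained from $X_*$ by steps, and it contains $X(w^-)$ by induction. By \eqref{eq:M}, $F(Y)$ contains $y^{2L}(w)$, hence also $r^{2L}(w)=(1-|y^{2L}(w)|^2)^{-1/2}$.

Suppose that $X(w)\not\subset Y$, and let $\ell$ be the first sublayer with an exponent at $w$ outside $Y$. Then $\ell\ge2$. Adjoin the exponents of the sublayers $\ell,\dots,2L$ at $w$ in successive steps, which are free by Proposition \ref{prop:sat}. Lemma \ref{lem:prop} applies to each in turn, so $r^{2L}(w)$ lies outside the field of the last step. That field contains $F(Y)$, a contradiction. The reverse inclusion follows by symmetry.
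\end{proof}

\begin{definition}[Fresh prompt]
A marked prompt $w$ with $|w|\ge2$ is \emph{fresh} if, for each of the two transformers, the exponents of sublayer $2$ at $w$ are $\Q$-independent modulo $X_*+X(w^-)=X_*+X'(w^-)$.
\end{definition}

Fix a set $\mathcal A$ of $q$ tokens other than $\star$, and let $\cT$ be the set of tokens outside $\mathcal A\cup\{\star\}$. Then $|\cT|\ge6d-1$.

\begin{prop}\label{prop:fresh}
There is a marked prompt $w_0$ of length $n-3$ over $\mathcal A\cup\{\star\}$ such that every marked prompt obtained by appending one, two, or three tokens to $w_0$ is fresh.
\end{prop}
\begin{proof}
Suppose that freshness fails at $w$ for the first transformer. Then $X_*$ contains an element $\xi_w$ that is a nontrivial rational combination of the exponents of sublayer $2$ at $w$, plus a combination of exponents of sublayers $\ge2$ at proper prefixes of $w$. Choose one such $w$ from each twin class that contains one.

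We claim that these $\xi_w$ are $\Q$-independent modulo $\R$. In a relation, set the $Q_h$ and $g_k$ of all sublayers $\ge3$ to zero, and take the part that is linear in one $g_k$ of sublayer $2$. This gives a linear relation among vectors $y^1$. Take a longest $w$ for which $\xi_w$ has a nonzero coefficient. For a suitable $k$, the vector $y^1(w)$ occurs with a nonzero coefficient. No other term comes from a twin of $w$, since all the proper prefixes involved are shorter. This contradicts Lemma \ref{lem:ind}(ii).

By \eqref{eq:dim}, the non-fresh prompts therefore lie in at most $n^2p^2$ twin classes, counting both transformers. Consider the $\binom{q+n-5}{n-4}$ candidates for $w_0$ whose tokens after $\star$ are in non-decreasing order. A candidate is determined by its token counts. If it has an extension in a given twin class, these counts arise from those of the class by removing the last token and at most two others. Each class thus excludes at most $n^2$ candidates, and by \eqref{eq:n} one remains.
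\end{proof}

\section{The main theorems}
By Proposition \ref{prop:red}, Theorems \ref{thm:tr} and \ref{thm:tanh} follow from the next two statements.

\begin{theorem}\label{thm:tr2}
In the setting of Theorem \ref{thm:tr}, every coincidence has a point $z$ with $\theta(z)\simeq\theta'(z)$.
\end{theorem}

\begin{theorem}\label{thm:tanh2}
The same holds in the setting of Theorem \ref{thm:tanh}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:tr2}]
We may assume that $H'\le H$. Let $\cW$ be the set of extensions of $w_0$ in Proposition \ref{prop:fresh}. For $w\in\cW$, put $Y_1=X_*+X(w^-)$. For $\ell\ge2$, obtain $Y_\ell$ from $Y_{\ell-1}$ by adjoining the exponents at $w$ of sublayer $\ell$ of each transformer that has such a sublayer. These steps are free, and we denote their fields by $E_\ell$. Freshness and Lemma \ref{lem:prop} show, for each transformer and each of its sublayers $\ell\ge2$, that
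\begin{equation}\label{eq:fresh}
\text{its exponents at $w$ are $\Q$-independent modulo $Y_{\ell-1}$, and } r^\ell(w)\notin E_\ell .
\end{equation}

\textit{Claim 1: We have $L=L'$, and $M$ is orthogonal.}

\noindent\textit{Proof of Claim 1.} If $L'<L$, then \eqref{eq:M} gives $r^{2L}(w)\in F(Y_{2L'})\subset E_{2L}$, contrary to \eqref{eq:fresh}. By symmetry, $L=L'$. For the final states at $w\in\cW$, we have $x'=(r'/r)Mx$, so $r/r'\in E_{2L}$. Moreover,
\[
(r/r')^2=r^2(1-|My|^2)=1+x^\top(I-M^\top M)x .
\]
Any $d$ of the $m>d$ vectors $c_k$ are independent, so Lemma \ref{lem:sq}(ii) gives $M^\top M=I$. This proves the claim.

We now write the second transformer in the frame of the first, replacing $e_a'$ by $M^\top e_a'$, $Q_h'$ by $Q_h'M$, and so on. This changes no exponent. Since $M$ has entries in $\R(\theta,\theta')$, it preserves membership in the fields $F(Y_\ell)$ and $E_\ell$. It also preserves the facts about ranks and distinctness that we use for the second transformer. We then have $x'^{2L}=x^{2L}$ on $\cW$ and $\bar U'=\bar U$.

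Note that, for each $\ell$, the entries of the vectors $x^{\ell-1}(w_0a)$, $a\in\cT$, are jointly algebraically independent over the weights of sublayer $\ell$. Indeed, these vectors become the $e_a$ when the earlier sublayers are switched off. In particular, they span $\cM^d$.

\smallskip
\textit{Claim 2: Let $\ell$ be even and $x'^\ell=x^\ell$ on $\cW$. Then $x'^{\ell-1}=x^{\ell-1}$ on $\cW$, $m'=m$, and, after renumbering, $g_k'=g_k$ and $c_k'u_k'^\top=c_ku_k^\top$.}

\noindent\textit{Proof of Claim 2.} Write $x,y,x',y'$ for the states with index $\ell-1$ at $w\in\cW$. Apply Lemma \ref{lem:match}, recalling that $\varphi$ is odd and injective. We obtain $m'=m$ and, after renumbering,
\begin{equation}\label{eq:ffn}
g_k'\cdot y'=\varepsilon_k\,g_k\cdot y,\qquad c_k'(u_k'\cdot y')=c_k(u_k\cdot y),\qquad x'=x+\frac{f_w(x)}{1+|x|^2},
\end{equation}
where $f_w(x)=\sum_{\varepsilon_k=-1}c_k(u_k\cdot x)(g_k\cdot x)$. The signs may depend on $w$. The renumbering does not, since the $c_k$ are pairwise non-parallel. Writing $c_k'=\gamma_kc_k$, we have $\gamma_ku_k'\cdot y'=u_k\cdot y$. Hence $y'=Gy$ for an invertible matrix $G$ that does not depend on $w$. Thus $Gx$ is parallel to $(1+|x|^2)x+f_w(x)$.

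Fix two coordinates $i\ne j$, and adjoin the rows $i$ and $j$ of $G$ to the field generated by the weights of sublayer $\ell$ of the first transformer. Since $|\cT|>2d$, Lemma \ref{lem:count} gives a prompt $w=w_0a$ at which the entries of $x$ are algebraically independent over the resulting field. The $(i,j)$ minor of our two parallel vectors then vanishes as a polynomial in $x$. Its quadratic part gives $x_i(Gx)_j=x_j(Gx)_i$ identically. As $i$ and $j$ were arbitrary, $G$ is a scalar matrix.

Consequently $f_w(x)$ is parallel to $x$ for every $w\in\cW$. The $c_k$ are free and $x$ does not depend on them, so all $\varepsilon_k$ equal $1$. Therefore $x'=x$ and $y'=y$. As the vectors $y$ span $\cM^d$, the claim follows from \eqref{eq:ffn}.

\smallskip
\textit{Claim 3: Let $\ell\ge3$ be odd and $x'^\ell=x^\ell$ on $\cW$. Then $x'^{\ell-1}=x^{\ell-1}$ on $\cW$, $H'=H$, and, after renumbering, $B_h'=B_h$ and $A_h'(t)=A_h(t)$ for $t=1,2$.}

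\noindent\textit{Proof of Claim 3.} Let $w\in\cW$ have length $i\ge3$, and write $x=x^{\ell-1}(w)$, $r=r^{\ell-1}(w)$, and $y_j=y^{\ell-1}(w|j)$. Lemma \ref{lem:match} matches the heads and gives permutations $\sigma_h$ of $\{1,\dots,i\}$ such that $s'_{h\sigma_h(j)}-s_{hj}$ and
\[
\zeta_h=B_h'y'_{\sigma_h(j)}-B_hy_j
\]
do not depend on $j$. Matched terms have the same softmax weight, so $x=x'+\sum_h\zeta_h$.

Some $j<i$ has $\sigma_h(j)<i$, so $F(Y_1)$ contains $\zeta_h$. By \eqref{eq:fresh}, it does not contain $B_hy_i=B_hx/r$, and hence $\sigma_h(i)=i$. Thus $\zeta_h=B_h'x'/r'-B_hx/r$. Both $r$ and $r'$ are square roots of non-squares of $E_{\ell-1}$. Taking the trace from $E_{\ell-1}(r,r')$ to $E_{\ell-1}$ gives $\zeta_h=0$. Therefore $x'=x$.

The entries of $x$ are linearly independent over $F(Y_{\ell-2})$: by \eqref{eq:fresh}, a linear form over this field that annihilates $x$ annihilates all the $c_k$ of sublayer $\ell-1$. So $(B_h'-B_h)x=0$ gives $B_h'=B_h$. As the $B_h$ are distinct, the matching of heads does not depend on $w$. Next, compare the components in $rE_{\ell-1}$ of $s'_{h\sigma_h(j)}-s'_{hi}=s_{hj}-s_{hi}$. The same independence gives
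\[
A_h'(i-\sigma_h(j))\,y'_{\sigma_h(j)}=A_h(i-j)\,y_j,\qquad j<i.
\]
Now let $w|j=w_0a$ and $i-j=t\in\{1,2\}$. Since $w_0a\in\cW$, we know that $y_j'=y_j$. Then $B_h'y'_{\sigma_h(j)}=B_h'y_j'$, so $\sigma_h(j)=j$ by Lemma \ref{lem:ind}(iii). Thus $A_h'(t)-A_h(t)$ annihilates the spanning vectors $y^{\ell-1}(w_0a)$, which proves the claim.

\smallskip
By downward induction, $x'^1=x^1$ on $\cW$. It remains to treat the first sublayer and the embeddings. The exponents of that sublayer lie in $X_*$, so we work over smaller fields.

For tokens $a,b$ and each head $h$, choose a basis of the $\Q$-span of the scores $y_a^\top A_h(t)y_b$, $0\le t<n$. Let $\xi_{ab}$ be the tuple of exponentials of these $H$ bases. All the bases together are $\Q$-independent modulo $\R$. To see this, write a relation as $\sum(Q_hy_a)^\top C_{abh}K_hy_b=\text{const}$, with constant matrices $C_{abh}$. Set all embeddings except $e_a,e_b$ and all query matrices except $Q_h$ to zero. For $a\neq b$, the vectors $Q_hy_a,Q_hy_b,K_hy_a,K_hy_b$ can be prescribed freely, so all $C_{abh}$ vanish. By Lemma \ref{lem:ax}, the entries of all the $\xi_{ab}$ are algebraically independent over $\R(\theta)$. Let $\K_0$ be the algebraic closure in $\cM$ of the field generated by $\theta$ and the $\xi_{ab}$ with $b\notin\cT$ or $b=a$. The other $\xi_{ab}$ remain independent over $\K_0$.

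Fix $a\ne\star$ and consider prompts $w_0bca$ with distinct $b,c\in\cT\setminus\{a\}$. For head $h$, let $\Sigma_h$ be the sum of the $e^{s_{hj}}$ over the positions of $w_0$ and the last position. Let $\bar y_h$ be the corresponding weighted mean of the $y_j$. Neither depends on $b$ or $c$. Put
\[
o_a=e_a+\sum_hB_h\bar y_h,\qquad v_{hb}=B_h(y_b-\bar y_h),\qquad P^h_{bt}=e^{y_a^\top A_h(t)y_b}/\Sigma_h .
\]
Then $\K_0$ contains $\Sigma_h$, $o_a$, and $v_{hb}$, and
\begin{equation}\label{eq:first}
x^1(w_0bca)=o_a+\sum_h(\alpha_hv_{hb}+\beta_hv_{hc}),\qquad
(\alpha_h,\beta_h)=\frac{(P^h_{b2},\,P^h_{c1})}{1+P^h_{b2}+P^h_{c1}} .
\end{equation}
For any three tokens $b\in\cT\setminus\{a\}$, the $3H$ vectors $v_{hb}$ are linearly independent. This is because $(O_1\cdots O_H)$ is invertible, $d_0\ge3$, and $\bar y_h$ does not depend on the three embeddings. The same holds for the second transformer.

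Call $\cT'\subset\cT\setminus\{a\}$ \emph{good for $a$} if there is a field $\K\supset\K_0$ that contains $o_a'$ and all $v'_{hb}$, $b\in\cT'$, and over which the entries of the $\xi_{ab}$, $b\in\cT'$, are algebraically independent.

\smallskip
\textit{Claim 4: If $\cT'$ is good for $a$ and $|\cT'|\ge3$, then $H'=H$, $o_a'=o_a$, and, after renumbering heads, $v'_{hb}=v_{hb}$ and $P'^h_{bt}=P^h_{bt}$ for all $b\in\cT'$ and $t=1,2$.}

\noindent\textit{Proof of Claim 4.} Let $W_b'$ be the $\K$-span of the $v'_{gb}$, $g\le H'$. The elements $1,\alpha_h,\beta_h$ are linearly independent over $\K$. Comparing \eqref{eq:first} with its primed version, we find that $o_a-o_a'$ and all $v_{hb}$ lie in $W_b'\oplus W_c'$. Varying $c$, and then $b$, gives $v_{hb}\in W_b'$ and $o_a=o_a'$. Write $v_{hb}=\sum_g\Lambda^b_{gh}v'_{gb}$, with $\Lambda^b$ over $\K$. This matrix is injective and $H'\le H$, so it is square and invertible.

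Fix $g$ and $b\ne c$. Abbreviate $\lambda_h=\Lambda^b_{gh}$, $\mu_h=\Lambda^c_{gh}$, $P_h=P^h_{b2}$, $P'=P'^g_{b2}$, and $\Delta_h=1+P_h+P^h_{c1}$. Then
\[
\alpha_g'=\sum_h\lambda_h\alpha_h,\qquad \beta_g'=\sum_h\mu_h\beta_h,\qquad P'(1-\alpha_g'-\beta_g')=\alpha_g' .
\]
So $P'$ is a rational function over $\K$ of the $P_h$ and the $P^h_{c1}$. This holds for two choices of $c$, whence $P'\in\K(P_1,\dots,P_H)$. Over that field, $1$ and the $1/\Delta_h$ are linearly independent. Substituting $\beta_h=1-(1+P_h)/\Delta_h$ and comparing coefficients gives
\[
\sum_h\mu_h=1,\qquad P'\big(\mu_h+(\mu_h-\lambda_h)P_h\big)=\lambda_hP_h\quad\text{for all }h .
\]
If $\mu_h\ne0$, then $\lambda_h\ne0$ and $P'\in\K(P_h)\setminus\K$. This can hold for only one $h$, and for this $h$ we have $\mu_h=1$. Exchanging the roles of the two positions shows that $\lambda$ is also a coordinate vector, necessarily the same one. Hence $P'=P_h$, and likewise $P'^g_{c1}=P^h_{c1}$. The matrices $\Lambda^b$ are thus all equal to one permutation matrix, which proves the claim.

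\smallskip
We apply Claim 4 twice. First adjoin all $e_b'$, $y_b'$, $O_h'$, and $V_h'$ to $\K_0$, which costs transcendence degree at most $Nd+2d^2$. By Lemma \ref{lem:count}, some $a\ne\star$ loses at most $(Nd+2d^2)/(N-1)\le3d/2$ of its tuples $\xi_{ab}$. For this $a$, adjoin also the $d$ entries of the vectors $V_h'\bar y_h'$, losing at most $d$ more. We obtain a good set $\cT_0$ with $|\cT_0|\ge7d/2-2$. After renumbering heads, Claim 4 gives vectors $\zeta_h$ such that
\begin{equation}\label{eq:val}
B_h'y_b'=B_hy_b+\zeta_h,\qquad b\in\cT_0 .
\end{equation}
The differences of any $d+1$ of the $y_b$ span $\cM^d$, and likewise for the $y_b'$. So $B_h'$ and $B_h$ have the same range.

Now let $a\ne\star$ be arbitrary, and fix $b_0\in\cT_0$. By \eqref{eq:val}, the vectors $v'_{hb}$ belonging to this $a$ have the form $B_h(y_b-y_{b_0})+O_h\tau_h$, for $b\in\cT_0\setminus\{a\}$, with $\tau_h\in\cM^{d_0}$ independent of $b$. It is enough to adjoin the $2d$ entries of $o_a'$ and the $\tau_h$ to $\K_0$. Hence some $\cT_a\subset\cT_0$ with $|\cT_a|\ge3d/2-3\ge d+1$ is good for $a$. Claim 4 applies without further renumbering, since the vectors $v'_{hb}-v'_{hc}=B_h(y_b-y_c)$ are distinct for distinct $h$. From $v'_{hb}=v_{hb}$ and $o_a'=o_a$, we get
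\[
e_a'=e_a+\zeta\quad\text{for all }a\ne\star,\qquad\text{where }\zeta=-\sum_h\zeta_h .
\]

To show that $\zeta=0$, let $\psi$ and $\psi'$ be the first rows of $B_1$ and $B_1'$, and $\gamma$ the first entry of $\zeta_1$. As $|\cT_0|>2d+1$, Lemma \ref{lem:count} gives $b\in\cT_0$ such that the entries of $e=e_b$ are algebraically independent over $\K=\R(\psi,\psi',\zeta,\gamma)$. By \eqref{eq:val},
\[
\frac{\psi'\cdot(e+\zeta)}{\sqrt{1+|e+\zeta|^2}}=\frac{\psi\cdot e}{\sqrt{1+|e|^2}}+\gamma .
\]
Both radicands are irreducible in $\K[e]$ by \eqref{eq:irr}, so taking the trace to $\K(e)$ gives $\gamma=0$. Squaring shows that $1+|e|^2$ divides $(\psi\cdot e)^2(1+|e+\zeta|^2)$. Since $\psi\ne0$, this forces $\zeta=0$.

Thus $e_a'=e_a$ for $a\ne\star$, and \eqref{eq:val} gives $B_h'=B_h$. The equalities $P'^h_{bt}=P^h_{bt}$ yield $y_a^\top(A_h'(t)-A_h(t))(y_b-y_c)=0$ for $b,c\in\cT_a$. These differences span $\cM^d$, and so do the $y_a$. Therefore $A_h'(t)=A_h(t)$ for $t=1,2$. The matrix $M$ does not depend on $\star$, so repeating the proof with another marking token also gives $e_\star'=e_\star$.

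Finally, the values $t=1,2$ determine all $A_h(t)$, in every sublayer. The query and key matrices have rank $d_0$, so the equality for $t=1$ gives $K_h'=GK_h$ and $Q_h'^\top R'G=Q_h^\top R$, with $G$ invertible. The equality for $t=2$ then gives $R'G=GR$. Hence $Q_h'^\top G=Q_h^\top$, and $A_h'(t)=A_h(t)$ for all $t$. The transformers are isomorphic at every point of $\cZ$ near which $M$ is analytic.
\end{proof}

For $\tanh$ networks we need one more lemma, proved in the Appendix. For an input $x$, write $\tilde x=(x_0,x_1,\dots,x_{D_0})$ with $x_0=1$.

\begin{lemma}\label{lem:slab}
Let $\cS'$ be $(3k+1)$-spread, and let $h_j(x)=\tanh(\omega_j\cdot\tilde x)$, $1\le j\le k$. For $(\omega_1,\dots,\omega_k)$ outside a proper analytic set, the functions $x_l$ and $x_lh_j^s$, with $0\le l\le D_0$, $j\le k$, and $s=1,2,3$, are linearly independent on $\cS'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tanh2}]
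Each network has at most $p/2$ neurons, and $p\ge4$. Proposition \ref{prop:sat} with $Y_0=\R$ gives $X_*$ with $\dim X_*\le p^2$. For $x\in\cS$, let $Y_\ell$ be spanned by $X_*$ and the entries of $\eta^k(x)$ and $\eta'^k(x)$, $k\le\ell$. The steps $Y_{\ell-1}\subset Y_\ell$, $\ell\geq 2$, are free. Call $x$ fresh if, for each network, the entries of $\eta^2(x)$ are $\Q$-independent modulo $Y_1$.

If freshness fails for the first network, a nontrivial rational combination $\xi_x$ of these entries lies in the real span of $X_*$ and the entries of $\theta,\theta'$. This span has dimension at most $p^2+2p$ modulo $\R$. The functions $h^1_1(x)$ of the weights are linearly independent for distinct $x$, since they generically have distinct poles in the bias. Inspecting the coefficients of the $W^2_{k1}$ shows that the $\xi_x$ are $\R$-independent modulo $\R$. So at most $2p^2+4p$ points are not fresh. The set $\cS'$ of fresh points is therefore $(3k+1)$-spread for every $k\le p/2$.

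Let $x\in\cS'$. If the entries of $\eta^\ell(x)$ are $\Q$-independent modulo $Y_{\ell-1}$, then those of $h^\ell(x)$ are algebraically independent over $F(Y_{\ell-1})$. Hence the entries of $\eta^{\ell+1}(x)$ are $\Q$-independent modulo $F(Y_{\ell-1})\supset Y_\ell$. This independence thus holds for all $\ell\ge2$ and both networks. Since $\eta^L(x)=\eta'^{L'}(x)$, we get $L=L'$.

Suppose that $\ell\ge3$ and $\eta^\ell=\eta'^\ell$ on $\cS'$. As $\tanh\eta=-1+2e^{2\eta}/(1+e^{2\eta})$, Lemma \ref{lem:match} gives a signed permutation that matches both the entries of $\eta^{\ell-1}(x)$ and the columns of $W^\ell$ with their primed versions. The columns determine it, so it does not depend on $x$. After applying it to the second network, we have $\eta'^{\ell-1}=\eta^{\ell-1}$ on $\cS'$, $W'^\ell=W^\ell$, and $b'^\ell=b^\ell$. By induction, $\eta^2=\eta'^2$ on $\cS'$.

For the first layer we use a tangency argument of the kind employed for tensor decompositions in \cite{CO}. The first entry of $\eta^2=\eta'^2$ is an identity
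\begin{equation}\label{eq:sh}
c+\sum_ja_jh_j=c'+\sum_ia_i'h_i'
\end{equation}
between analytic maps $\cZ\to\R^{\cS'}$, where $h_j=\tanh(\omega_j\cdot\tilde x)$ and $h_i'=\tanh(\omega_i'\cdot\tilde x)$. Shrink $\cZ$ so that the $a_j$ and $a_i'$ do not vanish, Lemma \ref{lem:slab} holds for both networks, and coordinate vector fields on $\Theta$ and $\Theta'$ lift to $\cZ$. As both maps are submersions, differentiating \eqref{eq:sh} shows that
\[
T=\spn\{1,\ h_j,\ x_l(1-h_j^2)\}
\]
equals its primed version $T'$ at each point. Let $\partial$ be a lift of $\partial/\partial a_j$. The subspace $T$ is constant along $\partial$, so $T'$ contains $\partial(1-h_i'^2)=-2(\partial\omega_i'\cdot\tilde x)(h_i'-h_i'^3)$. Lemma \ref{lem:slab} forces $\partial\omega_i'=0$. Applying $\partial$ to \eqref{eq:sh} now gives $h_j\in\spn\{1,h_i'\}$. By symmetry, the spaces $S=\spn\{1,h_j\}$ and $\spn\{1,h_i'\}$ coincide, and $D_1=D_1'$.

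Fix $i$ and write $h_i'=\lambda_0+\sum_j\lambda_jh_j$. Applying a lift $\partial$ of $\partial/\partial\omega_{jl}$ gives
\[
(\partial\omega_i'\cdot\tilde x)(1-h_i'^2)\equiv\lambda_jx_l(1-h_j^2)\pmod S .
\]
As $j$ and $l$ vary, the left sides stay in a space of dimension $D_0+1$. By Lemma \ref{lem:slab}, exactly one $\lambda_j$ with $j\ge1$ is nonzero. For this $j$, take $l=1$ and compare the terms containing $x_1$. We find that $1-(\lambda_0+\lambda_jt)^2$ is proportional to $1-t^2$ as a polynomial in $t$. Hence $h_i'=\pm h_j$ on $\cS'$, and so $\omega_i'=\pm\omega_j$. After a final signed permutation, the first layers agree. The independence of $1,h_1,\dots,h_{D_1}$ then gives $W'^2=W^2$ and $b'^2=b^2$.
\end{proof}

\section*{Appendix: proofs of auxiliary results}
\begin{proof}[Proof of Proposition \ref{prop:red}]
The real exponential field is o-minimal \cite{Wilkie}. We use the following consequences \cite{vdD,vdDM}. Definable sets are finite unions of connected analytic manifolds. A definable set with empty interior has null closure. Definable relations admit definable selections, which are $C^1$ on a dense open subset of any open domain.

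The map $\Phi$ from the weights to the outputs on $\cS$ is analytic and definable. The relation $\simeq$ is semialgebraic, since finitely many $t$ suffice by the Cayley--Hamilton theorem. It is closed, since the orthogonal group is compact.

For Definition \ref{def:id}(i), it suffices to show that the set of $\theta$ admitting some $\theta'\not\simeq\theta$ with $\Phi(\theta')=\Phi(\theta)$ has empty interior. Otherwise, there is a $C^1$ map $s$ on an open set with $\Phi\circ s=\Phi$ and $s(\theta)\not\simeq\theta$. Choose $\theta_0$ in this set at which $\Phi$ has its maximal rank $k$. By the chain rule, it also has rank $k$ at $s(\theta_0)$. So $\Phi$ maps a neighborhood $\Omega'$ of $s(\theta_0)$ submersively onto a $k$-dimensional analytic submanifold. It maps a small neighborhood $\Omega\subset s^{-1}(\Omega')$ of $\theta_0$ submersively into the same submanifold. As $\simeq$ is closed, we can arrange that $\Omega\times\Omega'$ contains no isomorphic pair. The fiber product $\{(\theta,\theta')\in\Omega\times\Omega':\Phi(\theta)=\Phi(\theta')\}$ is an analytic manifold on which both projections are submersions. A coordinate ball in it contradicts the hypothesis.

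For (ii), decompose the set of non-isomorphic pairs with equal outputs into finitely many connected analytic manifolds. If each projection were submersive somewhere on a piece, both would be so on a ball, contrary to the hypothesis. By Sard's theorem, each piece therefore has a null image in $\Theta$ or in $\Theta'$. Remove the closures of these images.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ax}]
Let $\theta$ have $s$ entries. For all but countably many $\lambda\in\R$, the functions $\eta_1,\dots,\eta_k,\lambda\theta_1,\dots,\lambda\theta_s$ are $\Q$-independent modulo $\R$. Their Jacobian has rank at least $s$. By Ax's theorem, they and their exponentials generate a field of transcendence degree at least $k+2s$. Omitting the $e^{\lambda\theta_i}$ loses at most $s$, and passing to the base $\R(\theta)$ loses $s$ more.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
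A maximal subset of the entries that is algebraically independent over $\K'$ omits at most $\tau$ entries. Discard the tuples containing them.
\end{proof}

The next two proofs use the following description of the field $E$ of a free step. Each basis $\eta_1,\dots,\eta_k$ of $Y^+$ modulo $Y$ gives a Laurent polynomial ring $F(Y)[e^{\pm\eta_1},\dots,e^{\pm\eta_k}]$, which has unique factorization. Any two of these rings lie in a third, and $E$ is the union of their fraction fields. An inclusion between them corresponds to an isogeny of tori in characteristic zero, so it is finite and unramified. It preserves non-units, squarefreeness, and coprimality. In particular, an element with a prime factor of multiplicity one in one of these rings is not a square in $E$.

\begin{proof}[Proof of Lemma \ref{lem:match}]
Work in a Laurent ring containing all the exponentials of both sums, and view Newton polytopes in $(Y^+/Y)\otimes_\Q\R$. The denominator $\Delta_\nu$ is squarefree, being linear in the variables of a suitable basis. Its Newton polytope is a simplex whose direction space $\Gamma_\nu$ is spanned by the $\eta_{\nu j}$. Newton polytopes add under multiplication, and a Minkowski summand of a simplex is a point or a homothetic copy \cite[Sec.~15.1]{Grunbaum}. So every prime factor of $\Delta_\nu$ has direction space $\Gamma_\nu$, and distinct units have coprime denominators.

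Fix $j_0\in J_\nu$, and subtract $v_{\nu j_0}$ from the contribution of unit $\nu$. The numerator becomes $-v_{\nu j_0}+\sum_{j\in J_\nu\setminus\{j_0\}}e^{\eta_{\nu j}}(v_{\nu j}-v_{\nu j_0})$. It is nonzero and supported on a proper face of the simplex, so no prime factor of $\Delta_\nu$ divides all its entries. The least common denominator of $x$ is therefore $\prod_\nu\Delta_\nu$, and likewise $\prod_\nu\Delta_\nu'$.

Grouping prime factors by direction space, we find after renumbering that $\Delta_\nu'/\Delta_\nu$ is an invertible element of the ring, that is, a monomial with a coefficient in $F(Y)$. Comparing terms gives bijections $\sigma_\nu$ with $e^{\eta'_{\nu\sigma_\nu(j)}}/\Delta_\nu'=e^{\eta_{\nu j}}/\Delta_\nu$. Taking real logarithms proves the assertion on the exponents. The $\alpha_{\nu j}$, $j\in J_\nu$, are algebraically independent over $F(Y)$, and comparing their coefficients in the two sums proves the rest.
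\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sq}]
Put $t_{\nu j}=e^{\eta_{\nu j}}$ and $\alpha_{\nu0}=1/\Delta_\nu=1-\sum_{j\in J_\nu}\alpha_{\nu j}$. Then
\begin{equation}\label{eq:loc}
\K[t^{\pm1},\ 1/\Delta_\nu]=\K[\alpha_{\nu j}^{\pm1},\ 1/\alpha_{\nu0}] .
\end{equation}

(i) Let $P=(1+|x|^2)\prod_\nu\Delta_\nu^2\in\K[t]$. Setting all variables except one, $t=t_{\nu j}$, to zero turns $P$ into
\[
(1+t)^2+|(1+t)x_0+tv_{\nu j}|^2 .
\]
This does not vanish at $t=-1$, and its coefficients of $1$ and $t^2$ are nonzero. Hence no $\Delta_\nu$ divides $P$, and $P$ contains the monomials $1$ and $t_{\nu j}^2$. By \eqref{eq:irr}, $1+|x|^2$ is prime in the ring \eqref{eq:loc}. It follows that $P$ is prime in $\K[t^{\pm1}]$.

Let $\Lambda$ be the lattice generated by the exponents. Since $Y$ is a $\Q$-vector space, a basis of $\Lambda\cap Y$ extends to a basis of $\Lambda$. Exponentiating gives $\K[t^{\pm1}]=\K[s^{\pm1},u^{\pm1}]$, where the variables $s$ lie in $F(Y)$ and the exponents of the variables $u$ are $\Q$-independent modulo $Y$. Some $\eta_{\nu j}$ lies outside $Y$, so $P$ has terms of two different multidegrees in $u$. Thus $P$ is still prime in $\K(s)[u^{\pm1}]$. In characteristic zero, it remains a squarefree non-unit when the coefficient field is enlarged to $F(Y)$ and further variables are adjoined. So neither $P$ nor $1+|x|^2$ is a square in $E$.

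(ii) Take $\K=F(Y)$. As a polynomial in the entries of $x$, the quadratic $1+x^\top Sx$ is nonconstant, and has constant term $1$ and no linear term. It is therefore squarefree. The affine map $\alpha\mapsto x_0+\sum\alpha_\nu v_\nu$ is surjective, so its pullback is squarefree too, with prime factors that are polynomials in $x$. No such factor is proportional to $\alpha_\nu$ or $1-\alpha_\nu$, because the map remains surjective when $\alpha_\nu$ is fixed. Hence $1+x^\top Sx$ has a prime factor of multiplicity one in the ring \eqref{eq:loc}. The same then holds for $(1+x^\top Sx)\prod_\nu\Delta_\nu^2$ in $\K[t^{\pm1}]$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slab}]
It suffices to find one choice of weights. Replacing $h_j$ by $(1+h_j)/2$ does not change the span of the functions. Write $\omega_j=(b_j,\hat\omega_j)$, divide the $s$-th power by $e^{2sb_j}$, and let $b_j\to-\infty$. The functions tend to $x_l$ and $x_le^{2s\hat\omega_j\cdot x}$, so it is enough to make these independent. Take $\hat\omega_j=\tau4^j\omega/2$, where $\omega$ is the direction of the slabs. The functions become $x_le^{\tau\gamma\,\omega\cdot x}$, where $\gamma$ runs over $3k+1$ distinct numbers.

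Choose $D_0+1$ affinely independent points in each of $3k+1$ slabs. Expand the resulting square determinant along the groups of columns with a common $\gamma$. Each term assigns $D_0+1$ points to each $\gamma$, and is a constant times $\exp(\tau\sum_x\gamma(x)\,\omega\cdot x)$. By the rearrangement inequality, the exponent is largest for exactly one assignment, which matches the slabs with the $\gamma$ in increasing order. Its constant is, up to sign, a product of nonzero affine determinants. The determinant is therefore nonzero for large $\tau$.
\end{proof}
\end{document}
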